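\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cay}{\operatorname{Cay}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title{Hamiltonicity of Circulant Digraphs\\ Is Decidable in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We study the permutations $\sigma$ of $\Z_n$ whose differences
  $\sigma(z)-z$ lie in a given set $S$, and ask whether one of them is an
  $n$-cycle, that is, whether the circulant digraph $\Cay(\Z_n;S)$ is
  Hamiltonian. We show that this can be decided in time polynomial in $|S|$
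  and $\log n$. The algorithm comes from a structure theorem. Apart from the
  sets $\{a,b\}$ treated by Rankin and the sets $\{a,b,b+n/2\}$ treated by
  Locke and Witte, the connected non-Hamiltonian circulant digraphs lie in
  finitely many one-parameter families.
\end{abstract}

\section{Introduction and statement of results}

This work grew out of the study \cite{lww} by Loehr, Warrington and Wilf of a
circulant determinant with three nonzero lines. If the nonzero lines of an
$n\times n$ circulant matrix are indexed by $S\subseteq\Z_n$, then the terms
of its determinant are indexed by
\[
  T_n(S)=\{\text{permutations $\sigma$ of $\Z_n$}:\
  \sigma(z)-z\in S\text{ for all }z\}.
\]
For $S=\{0,1,q\}$ they found the cycle type of every such permutation: it is
determined by the monomial to which the permutation contributes.

With three nonzero differences this rigidity is lost, and it is already hard
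to say whether $T_n(S)$ contains an $n$-cycle. Such a permutation is a
Hamiltonian cycle of the \emph{circulant digraph} $\Cay(\Z_n;S)$, which has an
arc from $z$ to $z+s$ for each $z\in\Z_n$ and $s\in S$. We may assume that
$0\notin S$. The digraph must be connected, i.e., $S$ must generate $\Z_n$,
but this is not enough. For example, $\Cay(\Z_{12};3,4,6)$ is not Hamiltonian.
We are led to three questions.
\begin{enumerate}
\item\label{q1} Can one decide efficiently whether $\Cay(\Z_n;S)$ is Hamiltonian?
\item\label{q2} What do the connected non-Hamiltonian examples look like?
\item\label{q3} What happens when there are exactly three lines?
\end{enumerate}

Rankin \cite{rankin} settled the case $|S|=2$ in 1948. Curran and Witte
\cite{cw} proved Hamiltonicity for a class that includes the products of three
or more directed cycles. Locke and Witte \cite{lw} settled the sets
$\{a,b,b+n/2\}$, and showed that $\Cay(\Z_{12k};6k,6k+2,6k+3)$ is never
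Hamiltonian. Morris, Morris and Webb \cite{mmw} settled the sets $\{2,3,c\}$.
Yang, Burkard, \c{C}ela and Woeginger \cite{ybcw} gave a polynomial algorithm
for $|S|=2$, and left Question~\ref{q1} open in general. We answer it in
Section~\ref{sec:alg}.

\begin{theorem}\label{th:one}
There is a deterministic algorithm which, given $n$ and the elements of $S$ in
binary, decides whether $\Cay(\Z_n;S)$ is Hamiltonian in time polynomial in
$|S|$ and $\log n$.
\end{theorem}

For Question~\ref{q2}, define a \emph{pattern} to be a positive integer $D$
together with a finite set $P\subset\Z\times\Z_D$. It determines the
one-parameter family of digraphs
\[
  X_N(D,P)=\Cay\bigl(\Z_{DN};\ \{i+jN:(i,j)\in P\}\bigr),\qquad N=1,2,\ldots.
\]
Thus the examples of order $12k$ above have $D=2$,
$P=\{(0,1),(2,1),(3,1)\}$ and $6\mid N$.

\begin{theorem}\label{th:two}
There is a finite list of patterns such that every connected non-Hamiltonian
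digraph $\Cay(\Z_n;S)$ satisfies one of the following:
\begin{enumerate}
\item[(i)] $|S|=2$;
\item[(ii)] $n$ is even and $S=\{a,b,b+n/2\}$;
\item[(iii)] multiplication by a unit of $\Z_n$ carries it to some $X_N(D,P)$
  with $(D,P)$ on the list.
\end{enumerate}
For each pattern, the set of $N$ for which $X_N(D,P)$ is Hamiltonian is
eventually periodic.
\end{theorem}

\begin{corollary}
There is an absolute constant $C$ such that, for every $n$, at most $C$
isomorphism classes of connected circulant digraphs of order $n$ and outdegree
at least four are non-Hamiltonian, and each of them has outdegree at most $C$.
\end{corollary}

The main step concerns Question~\ref{q3}. A \emph{relation} among
$a,b,c\in\Z_n$ is a vector $v=(v_a,v_b,v_c)\in\Z^3$ with $v_aa+v_bb+v_cc=0$.
Its length is its Euclidean norm. In Section~\ref{sec:three} we prove the
following.

\begin{theorem}\label{th:three}
There is an absolute constant $R$ with this property. Let $a,b,c$ be distinct
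nonzero elements that generate $\Z_n$, no two of which differ by $n/2$. If
$\Cay(\Z_n;a,b,c)$ is not Hamiltonian, then $a,b,c$ satisfy two linearly
independent relations of length at most $R$.
\end{theorem}

The two families of Locke and Witte show that neither exception can be
removed. To pass from three lines to arbitrarily many we also need the cyclic
case of a conjecture of Curran and Witte, which we prove as
Lemma~\ref{lem:minimal}.

\begin{remark}
We have not computed $R$ or the list of patterns, and the algorithm of
Theorem~\ref{th:one} contains a finite table whose entries we have not
determined. In particular we do not decide whether the examples in \cite{lw}
are the only ones of outdegree three, or whether any example has outdegree
four.
\end{remark}

\begin{remark}
Apply Theorem~\ref{th:one} to the lines of a circulant cost matrix whose cost
is below a threshold. It follows that the optimal value of the bottleneck
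travelling salesman problem on a circulant matrix, symmetric or not, can be
found in polynomial time.
\end{remark}

\section{Circulant digraphs}\label{sec:circ}

From now on $G=\Z_n$, and $S\subseteq G\setminus\{0\}$ generates $G$. We fix
integer representatives for the elements of $S$. If $\sigma(z)=z+s$, we say
that $z$ \emph{travels by} $s$. Permutations are composed from right to left.
A permutation of $G$ has the sign of an $n$-cycle exactly when it has an odd
number of cycles.

Cases (i) and (ii) of Theorem~\ref{th:two} are decided by the following known
criteria.

\begin{theorem}[Rankin \cite{rankin}; see {\cite[Thm.~1.2]{lw}}]\label{th:rankin}
Let $a,b$ generate $\Z_n$ and put $m=\gcd(a-b,n)$. Then $\Cay(\Z_n;a,b)$ is
Hamiltonian iff $\gcd(ia+(m-i)b,n)=m$ for some $0\le i\le m$.
\end{theorem}

\begin{theorem}[Locke, Witte {\cite[Thm.~4.6]{lw}}]\label{th:lw}
A connected digraph $\Cay(\Z_{2k};a,b,b+k)$ is non-Hamiltonian iff all of the
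following hold: $\gcd(a-b,k)=1$; $\gcd(a,2k)>1$; $\gcd(b,k)>1$; $a$ or $k$ is
odd; and either $a$ is even or both $b$ and $k$ are even.
\end{theorem}

We will use a standard lifting principle. Let $n$ be even. If a word in the
letters of $S$ traces a Hamiltonian cycle modulo $n/2$, and its sum in $G$ is
$n/2$, then reading it twice traces a Hamiltonian cycle in $G$.

\begin{lemma}\label{lem:half}
Let $n$ be even. If $S$ is a two-element set $\{a,a+n/2\}$ or a four-element
set $\{a,b,a+n/2,b+n/2\}$, then $\Cay(G;S)$ is Hamiltonian.
\end{lemma}
\begin{proof}
In the first case every word of length $n/2$ traces a Hamiltonian cycle modulo
$n/2$, and we choose the last letter to make the sum $n/2$. In the second
case, as in \cite[Prop.~5.1]{lw}, take an Euler circuit of
$\Cay(\Z_{n/2};a,b)$, and assign its two visits to each vertex to the two
preimages of that vertex in $G$.
\end{proof}

\section{Merging of cycles}\label{sec:merge}

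Let $\sigma\in T_n(S)$. A \emph{switch} for $\sigma$ is a $3$-cycle $\rho$
with $\sigma\rho\in T_n(S)$. Switches were used in \cite{lw}. They preserve
the sign, and switches with disjoint supports can be applied independently.

Fix a family of switches with disjoint supports, and let $\Omega$ be the union
of the supports. For $z\in\Omega$, let $\hat\sigma(z)$ be the first of
$\sigma(z),\sigma^2(z),\ldots$ that lies in $\Omega$. We call the pair
$(z,\hat\sigma(z))$ a \emph{link}. We group the supports into \emph{clusters}
as follows. At first each support is a cluster. Whenever there are two links
from a cluster $U$ to another cluster $U'$, we replace these clusters by
$U\cup U'$. We stop when no such step is possible.

The next lemma is in the spirit of the pairing arguments for the maximum genus
of a graph \cite{xuong}.

\begin{lemma}\label{lem:merge}
Suppose that $\sigma$ has an odd number of cycles, that each of them meets
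$\Omega$, and that only one cluster remains. Then $\Cay(G;S)$ is Hamiltonian.
\end{lemma}
\begin{proof}
If $\theta$ is supported in $\Omega$, the cycles of $\sigma\theta$ correspond
to those of $\hat\sigma\theta$. So we work with permutations of $\Omega$. Call
a union $U$ of supports \emph{free} if, for every permutation $\pi$ of
$\Omega$ that agrees with $\hat\sigma$ on $U$, there is a product $\rho$ of
distinct switches of the family inside $U$ such that at most two cycles of
$\pi\rho$ meet $U$. For this $\rho$ and every even permutation $\theta$ of $U$,
\begin{equation}\label{eq:free}
  \text{$\pi\rho$ has no more cycles than $\pi\theta$.}
\end{equation}
Indeed, the two permutations have the same sign, and they have the same cycles
disjoint from $U$.

A single support is free, because a $3$-cycle that meets three different
cycles joins them. Now let $U,U'$ be disjoint free sets, with links from
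distinct points $z_1,z_2\in U$ into $U'$. We claim that $U\cup U'$ is free.

Let $\pi$ agree with $\hat\sigma$ on $U\cup U'$. Using transpositions, choose
a permutation $\theta$ of $U$ so that $U$ lies on one cycle of $\pi\theta$.
This cycle contains $\pi(z_1)\in U'$. So we can choose a permutation $\theta'$
of $U'$ for which $U\cup U'$ lies on one cycle of $\pi\theta\theta'$. Put
$t=(z_1,z_2)$ and $t'=(\pi(z_1),\pi(z_2))$. Then $t'\pi t=\pi$, so
\[
  \theta'\pi\theta=(\theta't')\,\pi\,(t\theta).
\]
Hence replacing $(\theta,\theta')$ by $(t\theta,\theta't')$ does not change
the conjugacy class of $\pi\theta\theta'$, and we may assume that $\theta$ is
even. If $\theta'$ is then odd, multiply it by $t'$. Now both are even, and at
most two cycles of $\pi\theta\theta'$ meet $U\cup U'$.

Permutations of $U$ commute with those of $U'$. Apply \eqref{eq:free} to
$\pi\theta'$ and $U$, to replace $\theta$ by a product $\rho$ of switches.
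Then apply it to $\pi\rho$ and $U'$, to replace $\theta'$. The number of
cycles does not increase, and the claim follows.

Therefore $\Omega$ is free. Some element of $T_n(S)$ thus has at most two
cycles and the same sign as $\sigma$. It is an $n$-cycle.
\end{proof}

All of our switches will be of one kind. Let $a,b,c\in S$ be distinct, and put
\[
  \Delta(z)=\{z,\ z+b-a,\ z+c-a\}.
\]
Suppose these three points travel by $b,c,a$, respectively. They have the same
set of images if they travel by $c,a,b$ instead, so $\Delta(z)$ is the support
of a switch. Moreover $\sigma(z)=z+b$ and $\sigma(z+c-a)=z+c$ both lie in
$\Delta(z+a)$. Consequently,
\begin{equation}\label{eq:stack}
  \text{if $\Delta(z)$ and $\Delta(z+a)$ are in the family, they lie in one cluster.}
\end{equation}

\section{Construction from necklaces}\label{sec:neck}

A \emph{bead} is either a single letter of $S$, in which case it is
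\emph{plain}, or a pair $(u,u')$ of words of length at least two in which $u'$
is a rearrangement of $u$. The sum of a bead is its letter, or the sum of $u$.
A bead $(bc,cb)$ is a \emph{diamond}.

Let $H$ be a subgroup of $G$, and take a cyclic sequence of beads whose total
sum lies in $H$. The partial sums at which the beads begin are the
\emph{junctions}. The \emph{interior points} of a bead $(u,u')$ are obtained
by adding to its junction the sum of a proper nonempty prefix of $u$ or of
$u'$. Modulo $H$, these points are well defined up to a common translation. We
call the sequence an \emph{$H$-necklace} if the list of all junctions and
interior points represents each coset of $H$ exactly once. Its \emph{main
word} is the concatenation of the plain beads and the first words $u$.

\begin{lemma}\label{lem:neck}
Let $a\in S$ and $A=\gen a$. Suppose there is an $A$-necklace in the letters
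$S\setminus\{a\}$ that contains a diamond. Let its main word have length $h$
and sum $\Sigma$. If
\begin{equation}\label{eq:count}
  [G:A]-h+[A:\gen\Sigma]
\end{equation}
is odd, then $\Cay(G;S)$ is Hamiltonian.
\end{lemma}
\begin{proof}
Let $s_1\cdots s_h$ be the main word. Define $\sigma_0$ by letting the coset
$s_1+\cdots+s_{i-1}+A$ travel by $s_i$ for $1\le i\le h$, and letting all
other cosets travel by $a$. Its number of cycles is \eqref{eq:count}. Put
$\tau_0(z)=\sigma_0(z)-a$.

Fix a diamond $(bc,cb)$, with junction $z_0$. For each other bead $(u,u')$,
choose one point in the coset of its junction. The permutation $\tau_0$
carries this point along the steps $s-a$, where $s$ runs through $u$. Reroute
this one path along $u'$, and let its old interior points be fixed. The new
path has the same length and the same end, and its interior points were fixed
by $\tau_0$. So the resulting permutation $\tau$ has the cycle type of
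$\tau_0$. Hence $\sigma(z)=\tau(z)+a$ defines an element of $T_n(S)$ with an
odd number of cycles.

Use the switches $\Delta(z)$ with $z\in z_0+A$. They are disjoint, and they
form one cluster by \eqref{eq:stack}. Since $|A|\ge2$, every coset of $A$
other than $z_0+c+A\subseteq\Omega$ contains a point moved by $\tau$. In such
a coset an orbit of $\sigma$ travels by $a$ until it reaches one of these
points, and then advances one step along the necklace. It therefore reaches
$z_0+A\subseteq\Omega$. Now apply Lemma~\ref{lem:merge}.
\end{proof}

The following statement was conjectured in \cite{cw}; see
\cite[Conj.~1.5]{lw}.

\begin{lemma}\label{lem:minimal}
If $|S|\ge3$ and no proper subset of $S$ generates $G$, then $\Cay(G;S)$ is
Hamiltonian.
\end{lemma}
\begin{proof}
The indices $r_s=[G:\gen{S\setminus\{s\}}]$ exceed $1$ and are pairwise
coprime. Also, $r_s$ is even only if $n$ is even and $s$ is the only odd
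element of $S$. Of two odd indices, one is at least $5$. We choose distinct
$a,b,c\in S$ such that
\begin{itemize}
\item $r_c\ge5$, and $A=\gen a$ has odd index in $G$;
\item if $n$ is even and $S$ has an even element, then $b$ is even.
\end{itemize}
This is immediate for odd $n$. For even $n$, if $S$ has just one odd element
we call it $a$; otherwise we take both $a$ and $c$ to be odd. Adjoining one
generator at a time gives a strictly increasing chain
\[
  A\subset\gen{a,b}\subset\cdots\subset\gen{S\setminus\{c\}}.
\]
The last subgroup has a necklace consisting of $r_c$ plain beads $c$. We work
down the chain.

Suppose we have an $H'$-necklace, where $H'=\gen{H,s}$ and $w=[H':H]\ge2$.
Insert a run of $w-1$ plain beads $s$ before every bead. Insert $s^{w-1}$
between consecutive letters of every word $u$ and $u'$. The total sum is now
congruent to $E_0s$ modulo $H$, for some integer $E_0$. To \emph{contract} an
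old plain bead $t$ by $d\ge1$, replace the $2d+1$ consecutive plain beads
$s^d\,t\,s^d$ by the single bead $(s^dt,\,ts^d)$. This deletes $d$ letters $s$
from the main word. Contracting by $0$ does nothing.

Perform contractions whose amounts add up to some $E\equiv E_0\pmod w$, using
at most $w-1$ beads from each run. Then the total sum lies in $H$. Modulo $H$,
the points in any one coset of $H'$ are $w$ consecutive terms of a progression
with difference $s$, since each junction removed from a run reappears as an
interior point. So we obtain an $H$-necklace.

At every stage but the last we contract a single bead, by an amount in
$[0,w-1]$. If there were $p\ge5$ plain beads before, there are at least
$(p-1)+(p-2)\ge7$ afterwards.

At the last stage $s=b$, and $w\ge3$ is odd. We contract one plain bead by
$1$, which creates a diamond, and the others by arbitrary amounts in
$[0,(w-1)/2]$. If there are $p\ge6$ plain beads, then $E$ can be any integer
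in $[1,2w]$. If $p=5$, it can be any integer in $[1,2w-1]$. In that case
$S=\{a,b,c\}$ and $r_c=5$, so $E_0b\equiv5(w-1)b+5c$ modulo $A$. Reducing
modulo $\gen{a,c}$ shows that $r_b\mid w$ and
$E_0\equiv-5\not\equiv0\pmod{r_b}$, so $w\nmid E_0$. In either case two values
$E$ and $E+w$ congruent to $E_0$ are available. Hence we can prescribe the
parity of the number of letters $b$ in the main word, without changing the
numbers of the other letters.

If $n$ is odd, then \eqref{eq:count} has the parity of $h$, which we make odd.
If $n$ is even, then $[A:\gen\Sigma]$ has the parity of $\Sigma$. So
\eqref{eq:count} is odd iff the main word has an even number of even letters.
This is automatic if $S$ has no even element, and otherwise we arrange it
using $b$. Now apply Lemma~\ref{lem:neck}.
\end{proof}

\begin{exmp}
Take $n=30$ and $(a,b,c)=(15,10,6)$. Then $w=3$ and $E=1$, and the main word
is $bcbcbbcbbcbbcb$. The cycles of $\sigma$ are
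\[
  (0,10,16,26,2,12,22,28,8,18,24,4,14,20),
\]
its translate by $15$, and $(6,21)$. The switch on $\Delta(0)=\{0,25,21\}$
joins all three.
\end{exmp}

\section{Construction of elements in $\boldsymbol{T_n(a,b,c)}$}\label{sec:rot}

Let $a,b,c$ generate $G$, and let $\Lambda\subseteq\Z^3$ be their lattice of
relations. The dual lattice $\Lambda^*$ consists of the vectors
\[
  f=(\alpha,\beta,\gamma)=\frac tn(a,b,c)+(\mu_a,\mu_b,\mu_c),
  \qquad t,\mu_a,\mu_b,\mu_c\in\Z.
\]
Such a vector determines a homomorphism $\varphi:G\to\R/\Z$ that sends $a,b,c$
to $\alpha,\beta,\gamma$. We represent the values of $\varphi$ in $[0,1)$. Put
$x=\beta-\alpha$ and $y=\alpha-\gamma$. The integers
\begin{align*}
  X&=nx=t(b-a)+n(\mu_b-\mu_a),\\
  Y&=ny=t(a-c)+n(\mu_a-\mu_c),\\
  \ell&=\frac{Y(b-a)+X(c-a)}n=\mu_a(b-c)+\mu_b(c-a)+\mu_c(a-b)
\end{align*}
are linear functions of $f$. When $x,y>0$ and $x+y<1$, define
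\begin{equation}\label{eq:rot}
  \sigma_f(z)=\begin{cases}
    z+b,&\text{if }\varphi(z)\in[0,y),\\
    z+c,&\text{if }\varphi(z)\in[y,x+y),\\
    z+a,&\text{otherwise,}
  \end{cases}
  \qquad \tau_f(z)=\sigma_f(z)-a.
\end{equation}
The map $\tau_f$ carries the preimages of $[0,y)$ and $[y,x+y)$ onto those of
$[x,x+y)$ and $[0,x)$, and fixes everything else. So $\sigma_f$ is a
permutation. Since $x,y\in\varphi(G)$, the first two cases of \eqref{eq:rot}
apply to exactly $Y$ and $X$ points.

This is the lattice path construction of \cite[\S4]{lww}, written as a
rotation in the manner of \cite{bv}. The next lemma is the cycle count of
\cite{lww}, which was extended to general lines in \cite{dmmmn,glw}. We
include the short proof for $\tau_f$.

\begin{lemma}\label{lem:gcd}
The points moved by $\tau_f$ form $\gcd(X,Y,\ell)$ cycles.
\end{lemma}
\begin{proof}
Let $k=\gcd(X,Y,\ell)$ and $(i,j)=(Y,X)/k$, so that $ix=jy$. Consider $i+j$
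consecutive steps of an orbit, $i'$ of which are $b-a$. They change $\varphi$,
within $[0,x+y)$, by
\[
  i'x-(i+j-i')y=(i'-i)(x+y).
\]
Hence $i'=i$, and the steps add up to $(\ell/k)n$, which is $0$ in $G$.
Conversely, a cycle with $i'$ steps $b-a$ and $j'$ steps $c-a$ has $i'x=j'y$
and $i'(b-a)+j'(c-a)=\ell'n$ for an integer $\ell'$. So $(i',j',\ell')$ is an
integer multiple of $(Y,X,\ell)/k$. Thus every cycle has length $i+j$.
\end{proof}

Call $f\in\Lambda^*$ \emph{admissible} if
\[
  \gcd(a,n)+X+Y+\gcd(X,Y,\ell)
\]
is odd. Translation by $a$ has $\gcd(a,n)$ cycles. So, when $\sigma_f$ is
defined, Lemma~\ref{lem:gcd} shows that $f$ is admissible iff $\sigma_f$ has
an odd number of cycles. Note that $X+Y+\gcd(X,Y,\ell)$ is odd exactly when
$X,Y$ are both odd, or $X,Y$ are both even and $\ell$ is odd. In particular,
admissibility depends only on the class of $f$ modulo $2\Lambda^*$.

\begin{lemma}\label{lem:parity}
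Suppose that $n$ is even and exactly one of $a,b,c$ is odd. Then $(0,0,0)$ is
admissible if $a$ is odd, and $(1,0,0)$ is admissible if $a$ is even. In all
other cases, at least three quarters of the classes modulo $2\Lambda^*$ are
admissible.
\end{lemma}
\begin{proof}
The two vectors have $(X,Y,\ell)=(0,0,0)$ and $(-n,n,b-c)$, which gives the
first statement. For the second, choose the parities of $t,\mu_a,\mu_b,\mu_c$
independently and uniformly; the class of $f$ is then uniform. If $n$ is odd,
$f$ fails only when $X$ and $Y$ are both odd, which has probability $1/4$. Let
$n$ be even. If $a,b,c$ are odd, then $X,Y,\ell$ are even and $f$ never fails.
If only $a$ is even, then $X\equiv Y\equiv t\pmod2$, and $f$ fails only when
$t$ and $\ell$ are even. If only $b$ or only $c$ is even, then one of $X,Y$ is
even and the other has the parity of $t$, so $f$ fails only when $t$ is even
and $\ell$ is odd. Each of these events has probability $1/4$.
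\end{proof}

Let $\mathcal U\subset\R^3$ be the nonempty open set of those
$(\alpha,\beta,\gamma)$ for which $\alpha\ne0$, $2x+y<1$, and
\begin{equation}\label{eq:U}
  mx+(2m+5)|\alpha|<y<(m+1)x-(2m+5)|\alpha|
\end{equation}
for some integer $m\ge1$. These conditions imply $0<14|\alpha|<x<y$.

\begin{theorem}\label{th:open}
If $\mathcal U$ contains an admissible vector $f\in\Lambda^*$, then
$\Cay(G;a,b,c)$ is Hamiltonian.
\end{theorem}
\begin{proof}
We may assume that $a$ does not generate $G$. Put $\sigma=\sigma_f$ and
$J=[y-x,y)$. If $\varphi(z)\in J$, then the points of $\Delta(z)$ have values
in the disjoint intervals $J$, $[y,y+x)$ and $[1-x,1)$, and they travel by
$b,c,a$. We use all of these switches, so that
\[
  \Omega=\varphi^{-1}\bigl([y-x,y+x)\cup[1-x,1)\bigr).
\]
On $[0,y-x)$ the permutation $\sigma$ increases $\varphi$ by
$\beta\in(0,2x)$. On $[y+x,1-x)$ it changes $\varphi$ by $\alpha$, where
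$0<|\alpha|<x$. So every cycle meets $\Omega$. By Lemma~\ref{lem:merge} it
suffices to show that only one cluster remains.

For integers $i,j,k$, define a \emph{stack}
\[
  Z(i,j,k)=\{\nu a+ib+jc:\ \nu\in\Z,\ \nu\alpha+i\beta+j\gamma\in J+k\}
  \subseteq G.
\]
The stacks cover $\varphi^{-1}(J)$. The values of $\varphi$ on a stack run
through $J$ with spacing $|\alpha|$. By \eqref{eq:stack}, the switches
belonging to one stack lie in one cluster.

Take $z\in Z(i,j,k)$, and write $\varphi(z)=y-x+u$ with $0\le u<x$. We follow
the link that starts at $z+b-a$. For $p\ge1$ put $z_p=z+c-a+pb$. Then
\[
  \sigma(z+b-a)=z_1,\qquad \varphi(z_p)\equiv u+(p-1)x+p\alpha\pmod1,
\]
and $\sigma(z_p)=z_{p+1}$ as long as $\varphi(z_p)\in[0,y-x)$. Set $\xi=y-mx$
and $\eta=(m+1)|\alpha|$, so that $J=[(m-1)x+\xi,\,mx+\xi)$. We see that
\begin{itemize}
\item if $\xi+\eta<u<x-\eta$, the link ends at $z_m\in Z(i+m,j+1,k)$;
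\item if $\eta<u<\xi-\eta$, the link ends at $z_{m+1}\in Z(i+m+1,j+1,k)$.
\end{itemize}
By \eqref{eq:U} both ranges of $u$ are longer than $3|\alpha|$, so each case
occurs for at least two points of the stack. The vectors $(m,1)$ and $(m+1,1)$
generate $\Z^2$. Hence, for fixed $k$, all the stacks $Z(i,j,k)$ lie in one
cluster $U_k$.

It remains to compare different values of $k$. Suppose $\alpha>0$. Each stack
$Z(i,j,k)$ has a point $z$ with $\varphi(z)\in[y-\alpha,y)$. Its image $z+b$
has value in $[x+y,x+y+\alpha)$, and travels by $a$ until the value enters
$[1-x,1)$. The point reached is $z'+c-a$, with $z'\in Z(i+1,j-1,k+1)$. This is
a link from $U_k$ to $U_{k+1}$.

Suppose instead that $\alpha<0$. The stack has a point $z$ with $u<|\alpha|$.
Then $z+c-a$ leaves $\varphi^{-1}[1-x,1)$ in one step, and travels by $a$
until its value enters $[y,y+x)$. The point reached is $z'+b-a$, with
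$z'\in Z(i-1,j+1,k-1)$. This is a link from $U_k$ to $U_{k-1}$.

The stacks $Z(0,0,k)$, $Z(1,0,k)$ and $Z(0,1,k)$ do not all lie in one coset
of $\gen a$. So in either case we have found at least two such links for every
$k$, and all the $U_k$ coincide.
\end{proof}

\section{Three lines with at most one short relation}\label{sec:three}

We need two facts about lattices. The first is the transference theorem
\cite{ban}: if a lattice of rank at most three has no nonzero vector shorter
than $R$, then every point of its linear span is within $3/(2R)$ of the dual
lattice. The second concerns \emph{primitive} vectors of a lattice $L$, that
is, vectors of $L$ that lie in no $pL$ with $p$ prime.

\begin{lemma}\label{lem:prim}
Fix a nonempty open set $O\subseteq\R^2$ and an integer $M\ge1$. Let
$L\subseteq\Z^2$ have index $N$, and suppose that its shortest nonzero vector
is sufficiently long in terms of $O$ and $M$. Let $F_0\in L$ lie in no $pL$
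with $p$ a prime divisor of $M$. Then $F_0+ML$ contains a primitive vector $F$
of $L$ with $F/N\in O$.
\end{lemma}
\begin{proof}
Take a reduced basis $e_1,e_2$ of $L$. The lines $(te_2+\R e_1)/N$ with
$t\in\Z$ are spaced $\delta=1/|e_1|$ apart, and $|e_1|/N\le2\delta$. Choose a
disc in $O$. There are constants $c_1,c_2>0$, depending only on this disc, and
an interval $I\subseteq[-c_2/\delta,c_2/\delta]$ of length $c_1/\delta$, such
that each line with $t\in I$ meets the disc in a segment of length at least
$c_1$. For small $\delta$ this segment contains $2M$ consecutive points of
$L/N$.

Write $F_0=s_0e_1+t_0e_2$ and $g=\gcd(t_0,M)$. Then $t_0/g$ is coprime to
$M/g$. By the prime number theorem for progressions modulo $M/g$, for small
$\delta$ the interval $I$ contains an integer $t=\pm gp\equiv t_0\pmod M$,
with $p>M$ prime. The corresponding segment contains points $(se_1+te_2)/N$
for two consecutive integers $s$ in the class of $s_0$ modulo $M$. Both are
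coprime to $g$, and one is not divisible by $p$.
\end{proof}

Theorem~\ref{th:open} will cover all but a few short relations. The next two
lemmas deal with those that remain. In both, $R$ is a sufficiently large
absolute constant.

\begin{lemma}\label{lem:invol}
Suppose that $a=n/2$, that exactly one of $a,b,c$ is odd, and that every
relation of length at most $R$ is a multiple of $(1,0,0)$. Then
$\Cay(G;a,b,c)$ is Hamiltonian.
\end{lemma}
\begin{proof}
Put $r=n/2$. The lattice $L=\{(i,j):r\mid ib+jc\}$ has index $r$, and has no
nonzero vector shorter than $R-1$. Consider the linear form
\[
  \chi(i,j)=i+j+(ib+jc)/r\pmod2
\]
on $L/2L$. It takes the value $r+1$ on some nonzero class. For odd $r$ this
says that its kernel is nontrivial. For even $r$, one of $b,c$ is odd, so
$\chi(r,0)=1$ or $\chi(0,r)=1$. By Lemma~\ref{lem:prim}, that class contains a
primitive vector $(i,j)$ such that $(y,x)=(i,j)/r$ satisfies
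\[
  0<x<y,\qquad x+y<1<2x+y.
\]

Apply \eqref{eq:rot} in $G/\gen a=\Z_r$, with generators $0,b,c$ and
$f=(0,x,-y)$. This vector is in the dual lattice, because the determinant of
any two vectors of $L$ is divisible by $r$. Since $(Y,X)=(i,j)$ is primitive
in $L$, Lemma~\ref{lem:gcd} shows that $\tau_f$ has one nontrivial cycle, of
length $i+j<r$. Each fixed point $q$ has $\varphi(q)\in[1-x,1)$. So
$\varphi(q-c)\in[y-x,y)$, and the cycle leaves $q-c$ by the steps $b,c$.
Replace each of these pairs of steps by a diamond. Different occurrences of
$bc$ cannot overlap, so we obtain an $\gen a$-necklace with a diamond. Its
number \eqref{eq:count} is congruent to $r+\chi(i,j)$ modulo $2$, and is
therefore odd. Now apply Lemma~\ref{lem:neck}.
\end{proof}

In the next lemma we draw the digraph on a torus, as was done for two
generators in \cite{cw}.

\begin{lemma}\label{lem:torus}
Let $v'=(d-2,1,1)$ with $d\in\{1,2,3\}$, and suppose that every relation of
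length at most $R$ is a multiple of $v'$. Suppose also that either
\begin{enumerate}
\item[(A)] $v'$ is a relation, or
\item[(B)] $n$ is even, $(d-2)a+b+c=n/2$ in $G$, and exactly one of $a,b,c$
  is odd.
\end{enumerate}
Then $\Cay(G;a,b,c)$ is Hamiltonian.
\end{lemma}
\begin{proof}
Put $N=n$ in case (A) and $N=n/2$ in case (B). We work in $\Z_N$, and use the
notation of Section~\ref{sec:rot} with $N$ in place of $n$. The lattice
$L=\{(i,j):N\mid ia+jb\}$ has index $N$, and has no nonzero vector shorter
than $R-2$. Under $\Z_N\cong\Z^2/L$, the generators become
\[
  \bar a=(1,0),\qquad\bar b=(0,1),\qquad\bar c=(2-d,-1).
\]
The corresponding segments form a square or triangular grid on the torus
$\R^2/L$, without crossings. The \emph{class} of a cycle is the sum of its
steps, a vector of $L$. A cycle with nonzero class is a noncontractible simple
closed curve, and disjoint curves of this kind have the same class up to sign.

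For $f\in\Lambda^*$ put $e(f)=v'\cdot f=d\alpha+x-y$ and
\[
  \lambda(f)=Y(\bar b-\bar a)+X(\bar c-\bar a)
  =N\bigl(e(f)-d\beta,\ d\alpha-e(f)\bigr)\in L.
\]
Let $K$ be the kernel of $e$ on $\Lambda^*$. As $f$ runs through $K$, the pair
$(\alpha,\beta)$ runs through $L^*$, and $N(-\beta,\alpha)$ runs through $L$.
So $\lambda$ maps $K$ bijectively onto $dL$.

Set $k=d$ if $d\mid N$ and $d\nmid a$, and $k=1$ otherwise. Consider a vector
$f\in\Lambda^*$ with $e(f)=1$ and $0<x,y<1/100$. Divide $[0,k(x+y))$ into $k$
intervals of length $x+y$. In each, let the preimage of the initial part of
length $y$ travel by $b$, and the preimage of the rest by $c$. Let all other
points travel by $a$. As in \eqref{eq:rot}, this defines a permutation
$\sigma$. The classes of its cycles add up to
\[
  F=N\bar a+k\lambda(f).
\]
The linear form $(i,j)\mapsto2i+(2-d)j$ takes the values $2,\,2-d,\,2-d$ on
$\bar a,\bar b,\bar c$. It is positive on the class of every cycle. For $d=1$
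this is clear. For $d\ge2$ we have $0.3<\alpha<0.6$ and $k(x+y)<0.1$, so every
step $b$ or $c$ is followed by a step $a$. Hence all the cycles have the same
class. If $F$ is primitive in $L$, then $\sigma$ is an $N$-cycle. Its steps
have integer sum $N(a+k\ell)$, so in case (B) it lifts to a Hamiltonian cycle
provided that $a+k\ell$ is odd. It remains to choose $f$.

We first check that $F\notin dL$ whenever $d\ge2$ and $e(f)=1$.
\begin{itemize}
\item If $d\nmid N$, this holds because the coordinates of $F$ add up to $N$
  modulo $d$.
\item If $d\mid N$ and $d\nmid a$, then $F\equiv N\bar a\pmod{dL}$, and
  $(N/d)\bar a\notin L$.
\item If $d\mid N$ and $d\mid a$, then $F\equiv\lambda(f)\pmod{dL}$. Suppose
  $\lambda(f)=\lambda(f')$ with $f'\in K$. Then
  $f-f'=(1,1,1)/d\in\Lambda^*$. This gives a homomorphism $\Z_N\to\Z_d$ that
  sends $a$ to $1$, which contradicts $d\mid a$.
\end{itemize}

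The vectors with $e(f)=1$ form four cosets of $2K$. In case (B), $a+k\ell$ is
odd on at least two of them. For $k=2$ this holds because $a$ is odd. For odd
$k$ it suffices to find an element of $K$ with odd $\ell$. The vector
$f_1=(a,b,c)/N$ has $e(f_1)$ odd and $\ell=0$. The unit vector $f_2$ at an
even generator has $\ell$ odd. So $e(f_1)f_2-e(f_2)f_1$ is such an element.

If $d=2$, then $F\notin2L$ on all four cosets. If $d$ is odd, the four cosets
give the four classes of $F$ modulo $2L$. Thus we can choose a coset on which
$F\notin2L$ and, in case (B), $a+k\ell$ is odd. On it, $F$ runs through a
coset of $2kdL$ to which Lemma~\ref{lem:prim} applies. The condition
$0<x,y<1/100$ says that
\[
  F/N=\bar a+ky(\bar b-\bar a)+kx(\bar c-\bar a)
\]
lies in an open parallelogram that depends only on $d$ and $k$. So we can take
$F$ to be primitive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:three}]
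Let $v$ be a shortest nonzero relation. By Lemma~\ref{lem:parity} there is an
admissible coset of $2\Lambda^*$. If $|v|$ exceeds a suitable absolute
constant, then this coset meets $\mathcal U$ by transference, and
Theorem~\ref{th:open} applies.

This leaves finitely many vectors $v$. Fix one, and assume that every relation
of length at most $R$ is a multiple of $v$. It is enough to show that the
digraph is Hamiltonian when $R$ is large in terms of $v$.

Since $v$ is primitive in $\Lambda$, the map $f\mapsto v\cdot f$ takes
$\Lambda^*$ onto $\Z$. Its kernel is dual to the orthogonal projection of
$\Lambda$ on $v^\perp$, which has no nonzero vector shorter than $R-|v|$. By
transference, a class modulo $2\Lambda^*$ on which $v\cdot f\equiv e\pmod2$
has an element within $3/(R-|v|)$ of every point of the plane $v\cdot f=e$. So
we are done if this plane meets $\mathcal U$ and one such class is admissible.

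Name the generators and choose the sign of $v$ so that
$-v_c\ge|v_a|,|v_b|$. The plane meets $\mathcal U$ whenever $0<e<|v_c|$.
Indeed, at $\alpha=0$ its equation is $y=(e-v_bx)/|v_c|$. Choose $x>0$ so
small that $x<y$ and $2x+y<1$, with $y/x\notin\Z$. Then move within the plane
to make $\alpha$ small and nonzero.

If $|v_c|\ge3$, both $e=1$ and $e=2$ are available, so any admissible class
will do. If $|v_c|=2$, we need an admissible class with $v\cdot f$ odd. Half
of all classes have $v\cdot f$ odd. So Lemma~\ref{lem:parity} supplies one,
unless $n$ is even and exactly one generator is odd. In that case the odd
generator has an even coefficient in $v$. If $v$ has an odd coordinate, it
therefore belongs to an even generator, which we may call $a$. Then
$f=(1,0,0)$ is admissible and $v\cdot f$ is odd.

We are left with two possibilities, in which $v'\in\{0,\pm1\}^3$. Either
$v=v'$; or $v=2v'$, $n$ is even, and exactly one generator is odd. In the
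second, $v'\cdot(a,b,c)=n/2$ in $G$, because $v'$ is not a relation. Up to
sign and order, $v'$ is one of
\[
  (1,-1,0),\quad(1,0,0),\quad(-1,1,1),\quad(0,1,1),\quad(1,1,1).
\]
The first is excluded, since no two generators are equal or differ by $n/2$.
The second forces $a=n/2$, and is covered by Lemma~\ref{lem:invol}. The last
three are covered by Lemma~\ref{lem:torus}.
\end{proof}

\section{The exceptional families and the algorithm}\label{sec:alg}

\begin{proof}[Proof of Theorem~\ref{th:two}]
Let $\Cay(G;S)$ be connected and non-Hamiltonian, and suppose that (i) and
(ii) fail. Take $R\ge3$ as in Theorem~\ref{th:three}. The digraphs with
$n\le R^2$ need only finitely many patterns, so assume $n>R^2$.

No single element of $S$ generates $G$. By Lemma~\ref{lem:minimal}, a minimal
generating subset of $S$ is therefore a pair $\{a,b\}$. By
Lemma~\ref{lem:half}, $b\ne a+n/2$, and $S$ has an element
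$c\notin\{a,b,a+n/2,b+n/2\}$. (For odd $n$, ignore the terms with $n/2$.) For
every such $c$, Theorem~\ref{th:three} gives two independent relations among
$a,b,c$ of length at most $R$. They cannot both omit $c$, since the relations
between $a$ and $b$ form a lattice of index $n>R^2$ in $\Z^2$. Eliminating $c$
gives a nonzero relation between $a$ and $b$, with coefficients at most $2R^2$
in absolute value.

Thus every $s\in S\setminus\{a,b\}$ has a nonzero coefficient in some relation
among $a,b,s$ of length at most $R$. (For $s=a+n/2$ or $b+n/2$, use $2s=2a$ or
$2s=2b$.) There are boundedly many such equations, and each has at most $R$
solutions $s$. So $|S|$ is bounded.

Let $\Gamma$ be the abelian group with generators $S$, subject to one such
relation for each $s\ne a,b$ and to the relation between $a$ and $b$. These
$|S|-1$ relations are independent. So $\Gamma\cong\Z\times W$ with $W$ finite,
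and only finitely many presentations occur. Let $i_s$ be the $\Z$-coordinate
of the generator $s$. The group $\Gamma$ maps onto $G$. The image of $W$ has
some order $D\le|W|$; put $N=n/D$. The image $g$ of $(1,0)$ generates $\Z_N$.
Every unit modulo $N$ lifts to a unit modulo $n$, so there is a unit $u$ of
$\Z_n$ with $ug\equiv1\pmod N$. Then $us\equiv i_s\pmod N$ for all $s\in S$.
This is (iii), with $D$ and the $i_s$ bounded.

Finally, fix a pattern $(D,P)$. Write the vertices of $X_N(D,P)$ as $p+qN$,
with $0\le p<N$ and $q\in\Z_D$. For large $N$, the arc of type $(i,j)$ takes
$(p,q)$ to $(p+i,q+j)$, or to $(p+i\mp N,\,q+j\pm1)$ if $p+i$ is out of range.
A set of arcs is described by $D|P|$ subsets of $\{0,\ldots,N-1\}$, and a set
of vertices by $D$ subsets. A set of arcs is a Hamiltonian cycle iff exactly
one of its arcs enters and exactly one leaves each vertex, and one of its arcs
leaves every nonempty proper set of vertices. So Hamiltonicity is expressed by
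a monadic second-order sentence about the ordered set $\{0,\ldots,N-1\}$, and
this sentence does not depend on $N$. By B\"uchi's theorem \cite{buchi}, the
finite words that satisfy such a sentence form a regular language. The lengths
of the words in a regular language form an eventually periodic set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:one}]
We may take $n>1$. Discard $0$ from $S$, and test connectedness by computing a
greatest common divisor. Suppose the digraph is connected. If $|S|=1$, it is
Hamiltonian.

If $S=\{a,b\}$, Theorem~\ref{th:rankin} asks whether $b+i(a-b)/m$ is coprime
to $n/m$ for some $0\le i\le m$. The difference $(a-b)/m$ is a unit modulo
$n/m$. By a theorem of Iwaniec \cite{iw}, every sufficiently long run of
consecutive integers contains one that is coprime to $n/m$, and length
$O(\log^2n)$ suffices. So trying $i=0,1,\ldots$ decides the question in
$O(\log^2n)$ trials. If $S=\{a,b,b+n/2\}$, use Theorem~\ref{th:lw}.

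Otherwise, go through the patterns $(D,P)$ of Theorem~\ref{th:two} for which
$D\mid n$, and put $N=n/D$. For each of the boundedly many surjections
$(i,j)\mapsto s_{ij}$ from $P$ to $S$, use Euclid's algorithm to decide
whether the congruences
\[
  u(i+jN)\equiv s_{ij}\pmod n,\qquad(i,j)\in P,
\]
have a common solution $u$. Any solution is a unit, since $S$ generates
$\Z_n$. If there is one, the digraph is isomorphic to $X_N(D,P)$. By eventual
periodicity, the answer can then be read from a fixed finite table. If no
pattern matches, the digraph is Hamiltonian by Theorem~\ref{th:two}.
\end{proof}

\end{document}
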